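\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\title{Three spheres inequalities for the Reissner-Mindlin plate system with constants independent of the thickness}
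\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove estimates of unique continuation for Reissner-Mindlin plates in which no constant depends on the thickness. For isotropic material with Lipschitz shear modulus and bounded measurable second Lam\'e modulus, we obtain a three spheres inequality with optimal exponent and a doubling inequality. For anisotropic Lipschitz material, we obtain a three spheres inequality whenever an explicit set of degenerate points has zero length, which is the case for almost every material. Two smooth examples show that strong unique continuation can fail without isotropy, and that a single line of degenerate points can destroy the uniformity in the thickness.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper deals with quantitative unique continuation for the Reissner-Mindlin model. For a plate with middle surface $\Omega\subset\R^2$ and thickness $h$, the unknowns are the deflection $w$ and the rotation field $\varphi$ of the transversal fibers. In the absence of body loads they solve
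\begin{equation}\label{eq:RM}
\left\{\begin{array}{ll}
\divrg(S(\varphi+\nabla w))=0, &\hbox{in }\Omega,\\[1mm]
\divrg(\mathbb P\nabla\varphi)-S(\varphi+\nabla w)=0, &\hbox{in }\Omega,
\end{array}\right.
\end{equation}
where the shearing matrix $S$ is proportional to $h$ and the bending tensor $\mathbb P$ to $h^3$.

Let $\rho_0$ be a characteristic length of $\Omega$ and $V=(\varphi,w/\rho_0)$. For isotropic material with Lipschitz Lam\'e moduli $\lambda,\mu$, Morassi, Rosset and Vessella \cite[Theorem 7.1]{MRV17} proved the three spheres inequality
\begin{equation}\label{eq:3s}
\|V\|_{L^2(B_{r_2})}\le C\|V\|_{L^2(B_{r_1})}^{\theta}\|V\|_{L^2(B_R)}^{1-\theta}
\end{equation}
for $r_1<r_2\le\vartheta R$. Their exponent is optimal, that is, of order $|\log r_1|^{-1}$, and strong unique continuation follows. The proof adapts the theory of the Lam\'e system in \cite{LNW10} and treats $h^{-2}(\varphi+\nabla w)$ as a lower order term. For this reason $C$, $\theta$ and $\vartheta$ all depend on $\rho_0/h$, and so do the size estimates for inclusions that were later built on \eqref{eq:3s}, see \cite{MRV18}, \cite{MR20}. Plates, however, are bodies for which $\rho_0/h$ is large. Our aim is to remove this dependence, and to determine how far isotropy can be removed with it.

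For isotropic material we prove \eqref{eq:3s} with optimal exponent, together with a doubling inequality, with the same constants for all $h>0$ (Theorem \ref{theo:iso}). The modulus $\lambda$ need only be bounded and measurable, and both inequalities hold also for $\varphi$ alone. For the Lam\'e system, bounded $\lambda$ was treated by Lin, Nakamura, Uhlmann and Wang \cite{LNUW11} and by Koch, Lin and Wang \cite{KLW16}. We use their idea of taking a weighted divergence as a new unknown. We add a weighted curl, in whose equation $h$ appears only through a potential of favourable sign.

For anisotropic material we know of no earlier result on \eqref{eq:RM}. The closest ones concern Kirchhoff-Love plates \cite{MRV11} and plane elasticity \cite{NW06}, \cite{KNS}. We call a point degenerate if one of two explicit polynomials in the material has a repeated factor there. If the coefficients are Lipschitz and the degenerate points form a set of zero length, we prove \eqref{eq:3s} for all $r_1<r_2<R$, uniformly for $0<h\le R$. Starting from any Lipschitz material, almost every small constant perturbation meets this condition (Theorems \ref{theo:aniso} and \ref{theo:generic}). The system behaves like a Kirchhoff-Love plate at frequencies much lower than $1/h$, and like plane elasticity together with a scalar equation at much higher ones. We prove a Carleman estimate in each regime by freezing the coefficients, as in \cite[Chapter VIII]{H63}, and we show that the intermediate frequencies can be skipped.

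One would like the isotropic theorem to hold for every smooth material. This is false in two ways. First, every nondegenerate constant material loses strong unique continuation under a suitable flat perturbation of $S$ (Theorem \ref{theo:sucp-fails}); the mechanism is the one found by Alinhac \cite{Al80} for scalar operators. Second, there is a smooth material, degenerate only on a line, for which \eqref{eq:3s} holds for each $h$ but not uniformly (Theorem \ref{theo:unif-fails}). Here we glue modes of increasing frequency, an idea that goes back to Pli\'s \cite{P61}.

Sections \ref{sec:notation} and \ref{sec:model} fix the notation and the assumptions. Section \ref{sec:cacc} provides a Caccioppoli inequality that is uniform in $h$. Isotropic and anisotropic plates are treated in Sections \ref{sec:iso} and \ref{sec:aniso}, and the counterexamples in Section \ref{sec:counter}. The Carleman estimate used in Section \ref{sec:iso} is proved in the Appendix.

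\section{Notation}\label{sec:notation}

We write $B_r(x)$ for the open disk of center $x$ and radius $r$, $B_r=B_r(0)$, and $\|u\|_r=\|u\|_{L^2(B_r)}$. The mean of $u$ over a set $B$ is $u_B$. The symmetric part and the adjugate of a matrix $M$ are $\widehat M$ and $\adj M$. We set
\[
\xi^\perp=(-\xi_2,\xi_1),\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad \curl u=\partial_1u_2-\partial_2u_1 .
\]
On $\C^2$ the dot denotes the bilinear product. Unless otherwise stated, $C$ and $c$ are positive constants depending only on the number $\Lambda$ introduced below. In particular, they do not depend on $h$.

\section{The Reissner-Mindlin plate model}\label{sec:model}

We work in a disk $B_R\subset\Omega$ with $R\le\rho_0$, and we put
\[
\mathbb P=\frac{h^3}{12}\LL,\qquad S=hK,\qquad \eps=\frac h{\sqrt{12}} .
\]
The \emph{material} is the pair $(\LL,K)$. The tensor $\LL$ has the minor and major symmetries and $K$ is symmetric, so a material takes values in a space of dimension $6+3=9$. We always assume that it is measurable and that, for some $\Lambda\ge1$ and all matrices $M$ and vectors $\xi$,
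\begin{equation}\label{eq:ell}
\Lambda^{-1}|\widehat M|^2\le\LL M\cdot M\le\Lambda|\widehat M|^2,\qquad
\Lambda^{-1}|\xi|^2\le K\xi\cdot\xi\le\Lambda|\xi|^2 .
\end{equation}
A \emph{solution} is a pair $(\varphi,w)\in H^1(B_R,\R^2)\times H^1(B_R)$ such that
\begin{equation}\label{eq:weak}
\int\eps^2\,\LL\nabla\varphi\cdot\nabla\phi+K(\varphi+\nabla w)\cdot(\phi+\nabla v)=0
\quad\hbox{for all }(\phi,v)\in H^1_0(B_R).
\end{equation}

The field $\eps^{-2}K(\varphi+\nabla w)$ is divergence free, so it equals $\nabla^\perp\psi$ for some $\psi\in H^1(B_R)$. Taking the curl of $\varphi+\nabla w=\eps^2K^{-1}\nabla^\perp\psi$, we obtain a system of Stokes type, familiar from the numerical analysis of the model \cite{BF86}:
\begin{equation}\label{eq:stokes}
\divrg(\LL\nabla\varphi)=\nabla^\perp\psi,\qquad
\eps^2\divrg(T\nabla\psi)=\curl\varphi,\qquad T=\frac K{\det K}.
\end{equation}
The matrix $T$ obeys the same bounds as $K$. These equations are invariant under the scaling that replaces $\varphi,w,\psi,\eps$ by $\varphi(tx)$, $t^{-1}w(tx)$, $t\psi(tx)$, $\eps/t$. After a scaling with $t\le R$ we have $V=(\varphi,bw)$ with $0<b\le1$.

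Let $A(\xi)$ be the matrix with entries $L_{ijkl}\xi_j\xi_l$, and let
\[
p_B(\xi)=A(\xi)\xi\cdot\xi,\qquad p_E(\xi)=\det A(\xi),\qquad p_S(\xi)=T\xi\cdot\xi .
\]
These are the symbols of Kirchhoff-Love bending, of plane elasticity and of shear. By \eqref{eq:ell}, they are bounded below by $c$ on the real unit circle.

\begin{definition}
A homogeneous polynomial $p$ in two variables is \emph{simple} if $\nabla p\ne0$ on $\C^2\setminus\{0\}$, that is, if it has no repeated linear factor. It is \emph{$\Lambda$-simple} if $|\nabla p|\ge\Lambda^{-1}$ on the unit sphere of $\C^2$. A point is \emph{degenerate} for a material if $p_B$ or $p_Ep_S$ is not simple there.
\end{definition}

\section{A uniform Caccioppoli inequality}\label{sec:cacc}

\begin{prop}\label{prop:cacc}
Assume \eqref{eq:ell}. For every $h>0$, every solution and $2r\le R$,
\begin{gather}
\|\nabla\varphi\|_r\le Cr^{-1}\|\varphi\|_{2r},\label{eq:cacc1}\\
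\|\psi-\psi_{B_r}\|_r\le C\|\nabla\varphi\|_r,\qquad
\eps\|\nabla\psi\|_r\le C\Big(1+\frac\eps r\Big)\|\nabla\varphi\|_{2r}.\label{eq:cacc2}
\end{gather}
\end{prop}

\begin{proof}
On any disk $B$, Ne\v cas' inequality and the first equation in \eqref{eq:stokes} give
\[
\|\psi-\psi_B\|_{L^2(B)}\le C\|\nabla\psi\|_{H^{-1}(B)}\le C\|\nabla\varphi\|_{L^2(B)} .
\]
By scaling, let $r=1$. Put $X=\|\nabla\varphi\|_2$, $Y=\|\varphi\|_2$, and take $\psi_{B_2}=0$, so that $\|\psi\|_2\le CX$. Let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$, and set
\[
I=\int\chi^2\,\LL\nabla\varphi\cdot\nabla\varphi,\qquad Z=\|\chi\nabla\psi\|_2,\qquad \Pi=\int\chi^2\psi\curl\varphi .
\]
Testing the two equations with $\chi^2\varphi$ and $\chi^2\psi$, we get
\[
I=-\int\chi^2\varphi\cdot\nabla^\perp\psi+O(XY)=\Pi+O(XY),\qquad
\Pi\le-c\eps^2Z^2+C\eps^2X^2 .
\]
Since $|\Pi|\le CX^2$, we have $\eps Z\le C(1+\eps)X$, which completes the proof of \eqref{eq:cacc2}. We also obtain the two bounds
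\[
I\le C\eps^2X^2+CXY,\qquad I\le YZ+CXY\le C(1+\eps^{-1})XY .
\]
Given $\delta\in(0,1)$, use the first if $\eps\le\delta$ and the second otherwise. Korn's second inequality in $B_1$ then yields $\|\nabla\varphi\|_1\le C\delta X+C_\delta Y$ for every $\eps$.

This estimate can therefore be rescaled to any disk, and we conclude by the absorption argument of \cite{S97}. Let $\mathcal S<\infty$ be the supremum of $\rho\|\nabla\varphi\|_{L^2(B_\rho(x))}$ over all disks with $B_{2\rho}(x)\subset B_2$. Cover such a $B_\rho(x)$ by a fixed number of disks $B_{\rho/4}(x_i)$ with $x_i\in B_\rho(x)$. The disks $B_{\rho/2}(x_i)$ enter the supremum, so $\mathcal S\le C\delta\mathcal S+C_\delta Y$. A small $\delta$ gives \eqref{eq:cacc1}.
\end{proof}

\section{Three spheres inequality and strong unique continuation for isotropic plates}\label{sec:iso}

In this section we assume
\begin{equation}\label{eq:iso}
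\LL M=2\mu\widehat M+\lambda^*(\operatorname{tr}M)I,\qquad K=sI,\qquad
R\big(\|\nabla\mu\|_{L^\infty}+\|\nabla s\|_{L^\infty}\big)\le\Lambda .
\end{equation}
No continuity is required of $\lambda^*$. By \eqref{eq:ell}, the functions $\mu$, $s$ and $2\mu+\lambda^*$ lie between $c$ and $C$. The plate of \cite{MRV17} has $s=\mu$ and $\lambda^*=2\lambda\mu/(2\mu+\lambda)$.

\begin{theo}\label{theo:iso}
Assume \eqref{eq:ell} and \eqref{eq:iso}. There exist $\vartheta\in(0,\frac1{16}]$ and $C$, depending only on $\Lambda$, such that for every $h>0$, every solution and $0<r_1\le r_2\le\vartheta R$,
\begin{equation}\label{eq:iso3s}
\|V\|_{r_2}\le C\Big(\frac R{r_2}\Big)^{C}\|V\|_{r_1}^\theta\|V\|_R^{1-\theta},
\qquad \theta=\frac{\log(2\vartheta R/r_2)}{\log(R/r_1)} .
\end{equation}
Moreover, if $\|V\|_{\vartheta R}\neq0$, then
\begin{equation}\label{eq:doubling}
\|V\|_{2r}\le C\Big(\frac{\|V\|_R}{\|V\|_{\vartheta R}}\Big)^4\|V\|_r,\qquad 0<r\le\vartheta R .
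\end{equation}
Both inequalities hold also with $\varphi$ in place of $V$.
\end{theo}

For the proof we set $\varrho=|x|e^{-|x|/4}$ and
\[
\wn{u}_\tau^2=\int\varrho^{-2\tau}|u|^2\,|x|^{-2}dx .
\]
We need the following Carleman estimate, proved in the Appendix. For $\mathcal V=0$ it is essentially contained in \cite{KT01}, \cite{KLW16}. What matters here is that the size of $\mathcal V$ plays no role.

\begin{prop}\label{prop:carl}
There exist absolute constants $C,\tau_0$ with the following property. Let $\mathcal V\ge0$ be Lipschitz with $|\nabla\mathcal V|\le\mathcal V/4$ in $B_2$, and let $\tau\ge\tau_0$ with $\operatorname{dist}(\tau,\mathbb Z)\ge\frac14$. If $u\in H^1$ and $f,F\in L^2$ have compact support in $B_1\setminus\{0\}$ and $\Delta u-\mathcal Vu=f+\divrg F$, then
\[
\wn{(1+\tau|x|)^{1/2}\big(|u|+\tau^{-1}|x||\nabla u|\big)}_\tau
\le C\tau^{-1}\wn{\,|x|^2f}_\tau+C\wn{\,|x|F}_\tau .
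\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:iso}]
Take $8\vartheta R$ as unit of length. Then the solution is defined in $B_2$, and $|\nabla\mu|+|\nabla s|\le\delta:=8\vartheta\Lambda$. We shall fix $\delta$ small.

\emph{First step} (a reduced system). Let $p=(2\mu+\lambda^*)\divrg\varphi$ and $q=\mu\curl\varphi$. The matrix $N=\nabla^T\varphi-(\divrg\varphi)I$ has divergence free rows, and $\LL\nabla\varphi=pI+\mu(\nabla\varphi-\nabla^T\varphi)+2\mu N$. Hence
\begin{equation}\label{eq:pq}
\eps^{-2}s(\varphi+\nabla w)=\divrg(\LL\nabla\varphi)=\nabla p+\nabla^\perp q+G,\qquad G=2N\nabla\mu .
\end{equation}
Dividing by $s$ and putting $v=q/s$, we find
\[
\eps^{-2}(\varphi+\nabla w)=\nabla(p/s)+\nabla^\perp v+H,\qquad H=G/s-p\nabla(1/s)-q\nabla^\perp(1/s).
\]
Take the curl of this identity and the divergence of \eqref{eq:pq}. With $\mathcal V=\eps^{-2}s/\mu$, we arrive at
\begin{equation}\label{eq:reduced}
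\begin{aligned}
&\Delta p=-\divrg G, &&\Delta v-\mathcal Vv=\divrg H^\perp,\\
&\Delta\varphi=\nabla\frac p{2\mu+\lambda^*}+\nabla^\perp\frac{sv}\mu,\qquad &&\Delta(sw)=\divrg(w\nabla s-s\varphi).
\end{aligned}
\end{equation}
In particular $p,v\in H^1_{loc}$. We have $|G|+|H|\le C\delta|\nabla\varphi|$ and $P:=|p|+|v|\le C|\nabla\varphi|$. The thickness enters only through $\mathcal V$, and $|\nabla\mathcal V|\le C\delta\mathcal V\le\mathcal V/4$.

\emph{Second step} (a weighted estimate). Let $0<d\le\frac18$. Choose $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1$, $\chi=0$ in $B_{d/4}$, $\chi=1$ for $\frac d2\le|x|\le\frac12$, and $|\nabla^j\chi|\le C|x|^{-j}$ for $j=1,2$. Let $\mathbf 1$ be the characteristic function of $\{\frac d4<|x|<\frac d2\}\cup\{\frac12<|x|<1\}$. If $\Delta u-\mathcal Vu=\divrg F$, then
\[
(\Delta-\mathcal V)(\chi u)=\divrg(\chi F+2u\nabla\chi)-F\cdot\nabla\chi-u\Delta\chi ,
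\]
and Proposition \ref{prop:carl} gives
\begin{equation}\label{eq:cut}
\wn{(1+\tau|x|)^{1/2}\chi\big(|u|+\tau^{-1}|x||\nabla u|\big)}_\tau
\le C\wn{\,|x|\chi F}_\tau+C\wn{\mathbf 1(|u|+|x||F|)}_\tau .
\end{equation}
The same holds with $\mathcal V=0$. Let $\tau\in\N+\frac14$, $\tau\ge\tau_0$, and put $\mathcal E=\wn{\mathbf 1(|V|+|x||\nabla\varphi|)}_{\tau+1}$. Apply \eqref{eq:cut} to $p$ and $v$ with parameter $\tau$, and to $\varphi$ with parameter $\tau+\frac12$. Since $\frac34|x|\le\varrho\le|x|$ in $B_1$, we obtain
\begin{align*}
\wn{(1+\tau|x|)^{1/2}\chi P}_\tau&\le C\delta\wn{\,|x|\chi\nabla\varphi}_\tau+C\mathcal E,\\
\wn{\,|x|\chi\nabla\varphi}_\tau&\le C\wn{(\tau|x|)^{1/2}\chi P}_\tau+C\tau^{1/2}\mathcal E .
\end{align*}
For small $\delta$ it follows that $\wn{\chi P}_\tau\le C\tau^{1/2}\mathcal E$. Now apply \eqref{eq:cut} to $\varphi$ and to $bsw$ with parameter $\tau+1$:
\begin{align*}
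\wn{\chi\varphi}_{\tau+1}&\le C\wn{\chi P}_\tau+C\mathcal E,\\
\wn{\chi bw}_{\tau+1}&\le C\delta\wn{\chi bw}_{\tau+1}+C\wn{\chi\varphi}_{\tau+1}+C\mathcal E .
\end{align*}
Thus $\wn{\chi V}_{\tau+1}\le C\tau^{1/2}\mathcal E$. We estimate $\mathcal E$ by \eqref{eq:cacc1}, put $k=\tau+2$, and use $\tau^{1/2}(4/3)^k\le C2^k$. The result is
\begin{equation}\label{eq:two}
r^{-k}\|V\|_r\le C_0\big((8/d)^k\|V\|_d+4^k\|V\|_2\big),\qquad d\le r\le\tfrac12,
\end{equation}
for all $k\in\N+\frac14$ larger than an absolute $k_0$, with $C_0$ depending only on $\Lambda$.

\emph{Third step} (choice of $k$). Let $r\le\frac18$. If $\|V\|_d=0$, letting $k\to\infty$ gives $\|V\|_r=0$. Otherwise define $k_*$ by $(2/d)^{k_*}=\|V\|_2/\|V\|_d$. If $k_*\ge k_0+1$, use \eqref{eq:two} with $k\in(k_*-1,k_*]$; if not, use $\|V\|_r\le\|V\|_2$. In both cases
\[
\|V\|_r\le Cr^{-k_0-1}(4r)^{k_*}\|V\|_2=Cr^{-k_0-1}\|V\|_d^{\theta'}\|V\|_2^{1-\theta'},
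\qquad\theta'=\frac{\log(1/(4r))}{\log(2/d)} .
\]
In the original variables $\theta'\ge\theta$, and \eqref{eq:iso3s} follows.

Next, take the least admissible $k$ with $2^k\ge4C_0\|V\|_2/\|V\|_{1/8}$. Then \eqref{eq:two} with $r=\frac18$ gives $4^k\|V\|_2\le(8/d)^k\|V\|_d$. Consequently \eqref{eq:two} with $r=2d$ gives $\|V\|_{2d}\le2C_016^k\|V\|_d$, which implies \eqref{eq:doubling}. The last assertion follows by letting $\rho_0\to\infty$.
\end{proof}

\begin{cor}
Let $\Omega$ be connected, and let \eqref{eq:ell}, \eqref{eq:iso} hold locally in $\Omega$. If a solution satisfies $\|\varphi\|_{L^2(B_r(\bar x))}=O(r^n)$ for every $n$ at some $\bar x\in\Omega$, then $\varphi\equiv0$ and $w$ is constant.
\end{cor}

\begin{proof}
In \eqref{eq:iso3s} for $\varphi$, let $r_1\to0$ and then $n\to\infty$. We find that $\varphi=0$ near $\bar x$. So the set of zeros of infinite order of $\varphi$ is open, and by \eqref{eq:iso3s} it is closed. Hence $\varphi\equiv0$, and \eqref{eq:RM} gives $\nabla w=0$.
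\end{proof}

\begin{rem}
The inequality for the strain energy in \cite[Theorem 4.2]{MRV18} also has a uniform version. Let $h\le R$ and $E^2=|\widehat\nabla\varphi|^2+h^{-2}|\varphi+\nabla w|^2$. For a constant vector $a$, the pair $(\varphi-a,w+a\cdot x)$ is a solution with the same $E$, and we take $a=\varphi_{B_{\vartheta R/8}}$. Proposition \ref{prop:cacc} gives $\|E\|_{\vartheta R/4}\le CR^{-1}\|\varphi-a\|_{\vartheta R}$. The generalized Korn inequality \cite[Theorem 4.3]{MRV17} gives $\|\nabla\varphi\|_r\le C\|E\|_r$ for $\vartheta R/8\le r\le R$. By \eqref{eq:iso3s} and Poincar\'e's inequality,
\[
\|E\|_{\vartheta R/4}\le C\|E\|_{\vartheta R/8}^\theta\|E\|_R^{1-\theta},
\]
with $C$ and $\theta$ depending only on $\Lambda$.
\end{rem}

\section{Three spheres inequality for anisotropic plates}\label{sec:aniso}

We now drop isotropy and assume
\begin{equation}\label{eq:lip}
R\big(\|\nabla\LL\|_{L^\infty}+\|\nabla K\|_{L^\infty}\big)\le\Lambda .
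\end{equation}

\begin{theo}\label{theo:aniso}
Assume \eqref{eq:ell}, \eqref{eq:lip} and $0<h\le\Lambda R$.
\begin{enumerate}[i)]
\item If $p_B$ and $p_Ep_S$ are $\Lambda$-simple throughout $B_R$, then every solution satisfies
\begin{equation}\label{eq:aniso3s}
\|V\|_{R/16}\le C\Big(\frac Rr\Big)^4\|V\|_r^\theta\|V\|_R^{1-\theta},\qquad\theta=\Big(\frac rR\Big)^C,\qquad 0<r\le\frac R{16},
\end{equation}
where $C$ depends only on $\Lambda$.
\item If we only know that $p_E$ is $\Lambda$-simple, then \eqref{eq:aniso3s} holds with an additional factor $\exp(CR^2/h^2)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:generic}
Assume \eqref{eq:ell} and \eqref{eq:lip}, and let $\mathcal Z\subset B_R$ be the set of degenerate points.
\begin{enumerate}[i)]
\item Suppose that $\mathcal Z$ has zero one-dimensional Hausdorff measure. Then, for all $0<r_1<r_2<R$, there exist $C$ and $\theta\in(0,1)$ such that \eqref{eq:3s} holds for every $h\in(0,R]$ and every solution. Here $C$ and $\theta$ depend only on the material, the radii and $\rho_0$.
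\item Whatever $\mathcal Z$ is, for almost every small constant $(\LL',K')\in\R^9$ the material $(\LL+\LL',K+K')$ has at most countably many degenerate points, so that i) applies to it.
\end{enumerate}
\end{theo}

We begin with constant coefficients. For $U=(\varphi,\psi)$ and $\sigma>0$, put
\begin{align*}
\mathcal MU&=\big(\divrg(\LL\nabla\varphi)-\nabla^\perp\psi,\ \eps^2\divrg(T\nabla\psi)-\curl\varphi\big),\\
[U]_\sigma&=|\nabla\varphi|+\sigma|\varphi|+\eps|\nabla\psi|+(1+\eps\sigma)|\psi| .
\end{align*}
When $\mathcal MU=(\divrg F+f,\ \eps\divrg G+g)$, we measure the right hand side by
\[
\mathcal F_\sigma=|F|+\sigma^{-1}|f|+|G|+(1+\eps\sigma)^{-1}|g| .
\]

\begin{lem}\label{lem:const}
There exist $c_0\in(0,1)$ and $C$, depending only on $\Lambda$, with the following property. Let the material be constant and satisfy \eqref{eq:ell}, let $0<m\le\sigma/2$, and assume one of the following:
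\begin{enumerate}[(a)]
\item $p_B$ and $p_Ep_S$ are $\Lambda$-simple, and $\eps\sigma\notin(c_0,c_0^{-1})$;
\item $p_E$ is $\Lambda$-simple, and $\eps m\ge c_0^{-1}$.
\end{enumerate}
Then, for every unit vector $\omega$ and compactly supported $U\in H^1$ and $F,f,G,g\in L^2$ as above,
\[
\big\|e^{\sigma\omega\cdot x}[U]_\sigma\big\|_{L^2}\le C\frac\sigma m\big\|e^{\sigma\omega\cdot x+m|\omega\cdot x|}\mathcal F_\sigma\big\|_{L^2}.
\]
\end{lem}

\begin{proof}
We may assume $\omega=e_1$. Replacing $\nabla$ by $\zeta\in\C^2$, we get the symbol
\[
\mathcal M(\zeta)=\begin{pmatrix}A(\zeta)&-\zeta^\perp\\-(\zeta^\perp)^T&\eps^2p_S(\zeta)\end{pmatrix},\qquad
D:=\det\mathcal M(\zeta)=\eps^2p_Ep_S-p_B .
\]
Let $\mathcal N=\diag(|\zeta|,|\zeta|,1+\eps|\zeta|)$. The matrix $\widetilde{\mathcal M}=\mathcal N^{-1}\mathcal M(\zeta)\mathcal N^{-1}$ has bounded entries. We consider $\zeta=i\xi-te_1$ with $\xi\in\R^2$ and $\sigma/2\le t\le2\sigma$. We claim that, for each $\xi_2$, every interval of length $m$ in $[\sigma/2,2\sigma]$ contains a $t$ such that
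\begin{equation}\label{eq:inv}
|\widetilde{\mathcal M}^{-1}|\le C\sigma/m\qquad\hbox{for all }\xi_1\in\R .
\end{equation}

Let $p$ be $p_S$ or one of the polynomials assumed to be $\Lambda$-simple, and let $n$ be its degree. Then
\begin{equation}\label{eq:simple}
|p|+\sigma|\partial_1p|\ge c|\zeta|^n .
\end{equation}
Indeed, for a small $c_1$, positivity on $\R^2$ gives $|p|\ge c|\zeta|^n$ if $\sigma\le c_1|\zeta|$ or $|\zeta_2|\le c_1|\zeta|$. In the remaining case, Euler's identity gives $|\zeta||\nabla p|\le C(|p|+\sigma|\partial_1p|)$, and we use simplicity, which for $p_S$ follows from \eqref{eq:ell}.

In case (a) we deduce
\begin{equation}\label{eq:D}
|D|+\sigma|\partial_1D|\ge c|\zeta|^4(1+\eps|\zeta|)^2 .
\end{equation}
If $\sigma\le c_1|\zeta|$, this holds because $-D(i\xi)=\eps^2(p_Ep_S)(\xi)+p_B(\xi)$. Otherwise $\eps|\zeta|\le c_0/c_1$ or $\eps|\zeta|\ge1/(2c_0)$. For small $c_0$, \eqref{eq:D} then follows from \eqref{eq:simple} for $p_B$ or for $p_Ep_S$, respectively. Now choose $t$ so that the line $\re\zeta_1=-t$ has distance at least $m/14$ from the six zeros of $D(\cdot,i\xi_2)$. On this line $|\partial_1D|\le84|D|/m$. So $|\det\widetilde{\mathcal M}|\ge cm/\sigma$ by \eqref{eq:D}, and \eqref{eq:inv} follows.

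In case (b), choose $t$ in the same way with respect to the zeros of $p_Ep_S$. By \eqref{eq:simple}, the two diagonal blocks of $\widetilde{\mathcal M}$ have inverses bounded by $C\sigma/m$. The other entries are at most $2/(\eps\sigma)\le2c_0m/\sigma$, so \eqref{eq:inv} holds for small $c_0$.

Finally, take the Fourier transform in $x_2$. For each $\xi_2$, choose $t_-\in[\sigma-m,\sigma]$ and $t_+\in[\sigma,\sigma+m]$ satisfying \eqref{eq:inv}. Plancherel's theorem in $x_1$ gives the estimate at this frequency with the weight $e^{t_\pm x_1}$ on both sides. We use
\[
e^{\sigma x_1}\le e^{t_-x_1}+e^{t_+x_1}\le2e^{\sigma x_1+m|x_1|}
\]
and integrate in $\xi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:aniso}]
By scaling, let $R=4$, so that $\eps\le C$, and write $d\le\frac14$ for $r$. Let $U=(\varphi,\psi)$ with $\psi_{B_{d/2}}=0$. For large parameters $\beta,\tau$, define in $B_1\setminus\{0\}$
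\[
\Phi=\tau|x|^{-\beta},\quad\sigma=|\nabla\Phi|,\quad\omega=-\frac x{|x|},\quad
\ell=\Big(\frac{|x|}\sigma\Big)^{1/2},\quad m=\frac{\sqrt\beta}\ell .
\]
For fixed $\beta$, both $\ell/|x|\le\tau^{-1/2}$ and $m/\sigma=\sqrt\beta\,\ell/|x|$ tend to $0$ uniformly as $\tau\to\infty$. We take $\tau\ge\tau_0(\beta)$. Until $\beta$ is fixed, the constants $C,c$ are independent of it.

Let $\mathcal Y=\{\frac d8\le|y|\le\frac34\}$. On $\mathcal Y$ we have $\tau\le\sigma\le\tau\beta(8/d)^{\beta+1}$ and $m\ge\sqrt\tau$. In case i), condition (a) therefore holds at every point of $\mathcal Y$ provided
\begin{equation}\label{eq:gap}
\tau\notin(\tau_1/\Gamma,\tau_1),\qquad\tau_1=(c_0\eps)^{-1},\qquad\Gamma=c_0^{-2}\beta(8/d)^{\beta+1}.
\end{equation}
In case ii), condition (b) holds provided $\tau\ge(c_0\eps)^{-2}$. We assume that $\tau$ satisfies the relevant restriction.

\emph{First step} (a local estimate). Fix $y\in\mathcal Y$, evaluate $\sigma,\omega,\ell,m$ at $y$, and put $z=\omega\cdot(x-y)$. Since $D^2\Phi(y)=\ell^{-2}\big((\beta+1)\omega\otimes\omega-\omega^\perp\otimes\omega^\perp\big)$, Taylor's formula gives
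\begin{equation}\label{eq:taylor}
\big|\Phi(x)-\Phi(y)-\sigma z-\tfrac12m^2z^2\big|\le\tfrac12+C_\beta\,\ell/|y|\le1\qquad\hbox{in }B_\ell(y).
\end{equation}
Let $\chi\in C_0^\infty(B_\ell(y))$ equal $1$ on $B_{\ell/2}(y)$, with $|\nabla\chi|\le C/\ell$. Since $\mathcal MU=0$, the right hand side $\mathcal M(\chi U)$ is given by
\begin{align*}
F&=\LL(\varphi\otimes\nabla\chi),& f&=(\LL\nabla\varphi)\nabla\chi-\psi\nabla^\perp\chi,\\
G&=\eps\psi T\nabla\chi,& g&=\eps^2T\nabla\psi\cdot\nabla\chi-\varphi\cdot\nabla^\perp\chi .
\end{align*}
Freezing the coefficients at $y$ adds $(\LL(y)-\LL)\nabla(\chi\varphi)$ to $F$ and $\eps(T(y)-T)\nabla(\chi\psi)$ to $G$. For the frozen operator we thus have $\mathcal F_\sigma\le C\big((\sigma\ell)^{-1}+\ell\big)[U]_\sigma$. Moreover,
\[
\frac\sigma m\Big(\frac1{\sigma\ell}+\ell\Big)=\frac{1+|y|}{\sqrt\beta}\le\frac2{\sqrt\beta}.
\]
Lemma \ref{lem:const} and \eqref{eq:taylor} give
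\begin{equation}\label{eq:local}
\int_{B_{\ell/2}(y)}e^{-m^2z^2}e^{2\Phi}[U]_\sigma^2\,dx\le\frac C\beta\int_{B_\ell(y)}e^{-m^2z^2+2m|z|}e^{2\Phi}[U]_\sigma^2\,dx .
\end{equation}

\emph{Second step} (integration in $y$). Multiply \eqref{eq:local} by $m(y)/\ell(y)$ and integrate over $\mathcal Y$. For $x\in B_{\ell(y)}(y)$, the values of $\sigma,\ell,m$ at $x$ and at $y$ have ratios that tend to $1$ uniformly as $\tau\to\infty$. Also,
\[
m\,\big|(\omega(y)-\omega(x))\cdot(x-y)\big|\le C\sqrt\beta\,\ell/|y|\to0 .
\]
So, for fixed $x$, the $y$-integral of the kernel on the right is at most $C$, and it vanishes unless $\frac d{16}\le|x|\le1$. If $\frac d4\le|x|\le\frac12$, the $y$-integral of the kernel on the left is at least $c$. To see this, integrate over the rectangle
\[
|(y-x)\cdot\omega(x)|\le\frac1{4m(x)},\qquad|(y-x)\cdot\omega(x)^\perp|\le\frac{\ell(x)}4 .
\]
We now fix $\beta$ large, depending only on $\Lambda$, and absorb. With $\sigma=\sigma(x)$, we get
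\begin{equation}\label{eq:global}
\int_{B_{1/2}\setminus B_{d/4}}e^{2\Phi}[U]_\sigma^2\le\int_{(B_{d/4}\setminus B_{d/16})\cup(B_1\setminus B_{1/2})}e^{2\Phi}[U]_\sigma^2 .
\end{equation}

\emph{Third step} (choice of $\tau$). By Proposition \ref{prop:cacc} and $\|\psi\|_2\le Cd^{-1}\|\psi-\psi_{B_2}\|_2$,
\[
\|[U]_1\|_{d/4}\le Cd^{-2}\|\varphi\|_d,\qquad\|[U]_1\|_1\le Cd^{-1}\|\varphi\|_4 .
\]
We have $[U]_1\le[U]_\sigma\le\sigma[U]_1$. Put $M=2(16/d)^\beta$. Then $\sigma e^\Phi\le Cd^{-1}e^{M\tau}$ on the inner annulus, $\sigma e^\Phi\le Ce^{3^\beta\tau}$ on the outer one, and $\Phi\ge4^\beta\tau$ in $B_{1/4}$. Moreover $|\nabla w|\le C[U]_1$, and Poincar\'e's inequality gives $\|w\|_{1/4}\le Cd^{-1}(\|w\|_d+\|\nabla w\|_{1/4})$. So \eqref{eq:global} implies
\begin{equation}\label{eq:two2}
\|V\|_{1/4}\le Cd^{-4}\big(e^{M\tau}\|V\|_d+e^{-\tau}\|V\|_4\big).
\end{equation}
If $\|V\|_d=0$, let $\tau\to\infty$. Otherwise define $\tau_*$ by $e^{(M+1)\tau_*}=\|V\|_4/\|V\|_d$. In case i), at least one of $\tau_*$ and $\tau_*/\Gamma$ satisfies \eqref{eq:gap}. If $\tau_*/\Gamma\ge\tau_0$, we use that value in \eqref{eq:two2} and obtain
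\[
\|V\|_{1/4}\le Cd^{-4}e^{-\tau_*/\Gamma}\|V\|_4 .
\]
If $\tau_*/\Gamma<\tau_0$, this inequality is trivial. It is \eqref{eq:aniso3s} with exponent $1/(\Gamma(M+1))\ge cd^{2\beta+1}$, and the exponent can always be decreased. In case ii), use $\tau=\tau_*$ if $\tau_*\ge\tau_0+(c_0\eps)^{-2}$, and the trivial bound otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:generic}]
i) The set $\mathcal Z$ is relatively closed, and its images under $x\mapsto|x|$ and $x\mapsto x/|x|$ are null sets. So there are a circle $\partial B_\rho$ with $r_2<\rho<R$, and a radial segment joining it to $B_{r_1/2}$, that do not meet $\mathcal Z$. After enlarging $\Lambda$, Theorem \ref{theo:aniso} i) applies for all $h\le R$ in every disk of a fixed small radius $R'$ centered on these curves. We iterate it with $r=R'/64$ along a finite chain of such disks. This gives
\[
\|V\|_{L^2(\mathcal A)}\le C\|V\|_{r_1}^\theta\|V\|_R^{1-\theta}
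\]
for an open annulus $\mathcal A\supset\partial B_\rho$.

It remains to show that $\|V\|_{r_2}\le C\|V\|_{L^2(\mathcal A)}$ uniformly in $h$. Let $\chi\in C_0^\infty(B_R)$, $0\le\chi\le1$, equal $1$ on $B_\rho$, with $\nabla\chi$ supported in an annulus $\mathcal A'\Subset\mathcal A$. Take $\phi=\chi\varphi-w\nabla\chi$ and $v=\chi w$ in \eqref{eq:weak}. Then $\phi+\nabla v=\chi(\varphi+\nabla w)$, and therefore
\[
\int\chi\big(|\widehat\nabla\varphi|^2+\eps^{-2}|\varphi+\nabla w|^2\big)\le C\|(\varphi,w)\|^2_{H^1(\mathcal A')}\le C\|V\|_{L^2(\mathcal A)}^2 .
\]
The last step uses \eqref{eq:cacc1} on small disks and the usual Caccioppoli inequality for $\divrg(K\nabla w)=-\divrg(K\varphi)$. Korn's first inequality for $\chi\varphi$, followed by Poincar\'e's inequality for $\chi w$, gives the desired bound.

ii) The degenerate positive definite materials form a semialgebraic set $\mathcal B\subset\R^9$. We claim that $\dim\mathcal B\le7$. A positive binary quartic fails to be simple only if it is the square of a quadratic form, which is a condition of codimension two. The map $\LL\mapsto p_B$ is linear and onto the quartics. By Cramer's rule for $\LL$ acting on symmetric matrices,
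\[
2p_E(\xi)=(\det\LL)\ \LL^{-1}(\xi^\perp\otimes\xi^\perp)\cdot(\xi^\perp\otimes\xi^\perp),
\]
so $p_E/\det\LL$ is a linear and surjective function of $\LL^{-1}$. Finally, for given $\LL$, the matrices $K$ for which $p_S$ divides $p_E$ lie on at most two rays. This proves the claim.

Hence $\mathcal B$ is covered by the images of countably many Lipschitz maps $g_j:[0,1]^7\to\R^9$. The map $(x,u)\mapsto g_j(u)-(\LL(x),K(x))$ is Lipschitz from the bounded set $B_R\times[0,1]^7\subset\R^9$ to $\R^9$. By the area formula, almost every $(\LL',K')$ has finitely many preimages under it, for every $j$. Each degenerate point of $(\LL+\LL',K+K')$ is the first component of such a preimage.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

In both examples $\LL$ is constant and only the shearing matrix is perturbed. In this section $\rho_0=1$, and constants may depend on the objects already chosen.

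Let $K_0$ be a smooth reference matrix and $T_0=K_0/\det K_0$. To smooth scalar functions $f,w$ we associate
\begin{equation}\label{eq:pot}
\varphi=\adj A(\partial)\nabla^\perp f,\quad\psi=p_E(\partial)f,\quad Q=\eps^2\nabla^\perp\psi,\quad
\mathcal D=\varphi+\nabla w-K_0^{-1}Q .
\end{equation}
Then $\eps^2\divrg(\LL\nabla\varphi)=Q$ and $\divrg Q=0$. So $(\varphi,w)$ is a solution for $(\LL,K_0)$ wherever the defect $\mathcal D$ vanishes. Note that $\curl\mathcal D=p_B(\partial)f-\eps^2\divrg(T_0\nabla\psi)$. Where $Q\ne0$, the symmetric matrix
\begin{equation}\label{eq:Xi}
\Xi=\frac{\mathcal D\otimes Q+Q\otimes\mathcal D}{|Q|^2}-\frac{(\mathcal D\cdot Q)\,Q\otimes Q}{|Q|^4}
\end{equation}
satisfies $\Xi Q=\mathcal D$. There $(\varphi,w)$ is a solution for the material with $K^{-1}=K_0^{-1}+\Xi$.

\begin{theo}\label{theo:sucp-fails}
Let $(\LL,K_0)$ be any constant material for which $p_Ep_S$ is simple, and let $h>0$. In some disk $B_R$ there exist a smooth positive definite $K$, with $K-K_0$ flat at the origin, and a smooth solution for $(\LL,K)$, with the following properties. The field $\varphi$ does not vanish identically in any neighborhood of the origin, and $|V|\le C\exp(-c|x|^{-\nu})$ for some $\nu>0$.
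\end{theo}

In particular, the exponent in \eqref{eq:aniso3s} must tend to zero like a power of $r$.

\begin{proof}
At a common zero $\zeta$ of $p_E$ and $p_B$ we have $A(\zeta)=a\otimes a$ with $a\cdot\zeta=0$, whence $A(\zeta)\zeta=0$. This nonzero cubic cannot vanish on all four null lines of $p_E$. So there is a zero $\zeta^2$ of $p_E$ with $p_B(\zeta^2)\ne0$. Let $\zeta^1\ne0$ be a zero of $p_S$. The quadratic forms $|\zeta^j\cdot x|^2$ on $\R^2$ are positive definite and not proportional. We diagonalize them simultaneously and multiply $\zeta^1,\zeta^2$ by suitable constants. This gives real linear coordinates $y$ and $\alpha\in(0,1)$ such that
\[
z_1:=\zeta^1\cdot x=y_1\pm i\alpha y_2,\qquad z_2:=\zeta^2\cdot x=y_2\pm i\alpha y_1 .
\]
Put $\zeta^3=-\zeta^1$, $\zeta^4=-\zeta^2$ and $z_j=\zeta^j\cdot x$.

\emph{First step} (solutions in half planes). Fix $j$, and a real vector $\omega$ with $\omega\cdot\nabla(p_Ep_S)(\zeta^j)\ne0$. By the implicit function theorem there is a function $g(t)=O(1/t)$, holomorphic near $t=\infty$, such that $\zeta(t)=t\zeta^j+g(t)\omega$ solves $\eps^2p_Ep_S=p_B$. By our choice of the zeros, $p_E(\zeta(t))$ is asymptotic to a nonzero multiple of $t^4$ or of $t^2$. The vector $\eps^2p_E(\zeta)K_0^{-1}\zeta^\perp-\adj A(\zeta)\zeta^\perp$ has zero product with $\zeta^\perp$ at $\zeta=\zeta(t)$. It therefore equals $a(t)\zeta(t)$, with $a$ meromorphic at $\infty$.

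Let $0<\nu<1$ and $F(z)=\exp(-z^{-\nu})$ for $\re z>0$. For $k\ge0$, let $F_k$ be the $k$-th derivative of $F$, and let $F_{-k}$ be its $k$-fold primitive from $0$. Since $|F|$ increases along rays,
\[
|F_{-k}|\le|z|^k|F|/k!,\qquad F_k=(\nu z^{-\nu-1})^kF\,(1+o(1))\quad\hbox{as }z\to0 .
\]
For a Laurent series $b=\sum_{k\le n}b_k(x)t^k$ that is holomorphic for $x\in\C^2$ and large $t$, set
\[
\Op b=\sum_{k\le n}b_k(x)F_k(z_j).
\]
By Cauchy's estimates this series converges, with all its derivatives, in $\{\re z_j>0\}$, and $\nabla\Op b=\Op(\nabla b+t\zeta^jb)$. On multiples of $e^{g(t)\omega\cdot x}$, the gradient thus acts as multiplication by $\zeta(t)$. Hence
\[
f_j=\re\Op\big(e^{g\,\omega\cdot x}\big),\qquad w_j=\re\Op\big(a\,e^{g\,\omega\cdot x}\big)
\]
have zero defect. Near the origin, each of their derivatives is $O(|x|^{-C}|F(z_j)|)$. The corresponding field $\nabla\psi_j$ is the real part of $c'\zeta^jF_k(z_j)+o(|F_k(z_j)|)$, with $c'\ne0$ and $k\in\{3,5\}$. The real and imaginary parts of $\zeta^j$ are independent, so $|Q_j|\ge|F(z_j)|$ near the origin.

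\emph{Second step} (gluing). Let $\chi_1$ be homogeneous of degree zero and smooth off the origin, equal to $1$ where $|y_2|\le2y_1$ and to $0$ where $|y_2|\ge3y_1$. Define $\chi_2,\chi_3,\chi_4$ in the same way around the other three half axes, and put $f=\sum\chi_jf_j$, $w=\sum\chi_jw_j$. The defect is supported in the eight sectors where some $\chi_j$ varies.

By symmetry, consider the sector $2y_1\le y_2\le3y_1$. There $\chi_2=1$, $\chi_3=\chi_4=0$, and $|z_2|\ge\kappa|z_1|$, where $\kappa^2=(4+\alpha^2)/(1+4\alpha^2)>1$. For small $\nu$,
\[
\re z_1^{-\nu}-\re z_2^{-\nu}\ge|z_1|^{-\nu}\big(\cos(\nu\pi/2)-\kappa^{-\nu}\big)\ge c|x|^{-\nu}.
\]
So, near the origin, $|Q|\ge\frac12|F(z_2)|$ in this sector, while each derivative of $\mathcal D$ is $O(|x|^{-C}|F(z_1)|)$. The matrix \eqref{eq:Xi}, extended by zero outside the eight sectors, is therefore smooth and flat at the origin. We take $K^{-1}=K_0^{-1}+\Xi$ in a small disk. The bound on $V$ follows from the bounds on $f_j,w_j$. Near the positive $y_1$-axis we have $\eps^2\divrg(\LL\nabla\varphi)=Q_1\ne0$, so $\varphi$ is not identically zero there.
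\end{proof}

The next result shows that the hypothesis of Theorem \ref{theo:generic} i) cannot be relaxed to finite length, even for smooth coefficients.

\begin{theo}\label{theo:unif-fails}
There is a $C^\infty$ material on $\R^2$ with the following properties. The tensor $\LL$ is constant, $p_B$ and $p_E$ are simple, and the degenerate set is the line $\{x_1=0\}$. With $\bar x=(\frac1{32},0)$, there are thicknesses $h_n\to0$, numbers $A_n\to\infty$ and solutions $V_n$ in $B_1(\bar x)$ for the thickness $h_n$, such that for large $n$
\[
\|V_n\|_{L^2(B_{1/64}(\bar x))}\le e^{-nA_n},\quad
\|V_n\|_{L^2(B_{1/16}(\bar x))}\ge1,\quad
\|V_n\|_{L^2(B_1(\bar x))}\le e^{A_n}.
\]
\end{theo}

For these three disks, \eqref{eq:3s} holds for each fixed $h$ by Theorem \ref{theo:aniso} ii). By the displayed bounds, no pair $C$, $\theta>0$ works for all small $h$.

\begin{proof}
Let $L_{1111}=L_{2222}=2$, $L_{1122}=-1$, $L_{1212}=1$ and $L_{1112}=L_{2212}=0$. This tensor is strongly convex, and
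\[
A(\xi)=\diag(2\xi_1^2+\xi_2^2,\ \xi_1^2+2\xi_2^2),\qquad p_B=2(\xi_1^4+\xi_1^2\xi_2^2+\xi_2^4).
\]
Both $p_B$ and $p_E$ are simple. Let $K_0^{-1}=\diag(\frac12+\kappa,1)$, where $\kappa=\kappa(x_1)\in[0,1]$ will be chosen below. Then $p_S=\xi_1^2+(\frac12+\kappa)\xi_2^2$, and $(\LL,K_0)$ is degenerate exactly where $\kappa=0$.

For $f=u(x_1)\cos(\eta x_2/\eps)$ with $\eta>0$, and $D=\eps\,d/dx_1$, the condition $\curl\mathcal D=0$ reads
\begin{equation}\label{eq:ode}
\big(D^2-(\tfrac12+\kappa)\eta^2\big)\big(D^2-\tfrac12\eta^2\big)\big(D^2-2\eta^2\big)u=(D^4-\eta^2D^2+\eta^4)u .
\end{equation}
If \eqref{eq:ode} holds, the field $Z=K_0^{-1}Q-\varphi$ is curl free, and $w=-(\eps/\eta)^2\partial_2Z_2$ gives $\mathcal D=0$. We call such a pair $(f,w)$ a \emph{mode}.

\emph{First step} (a decay rate that decreases with the frequency). The characteristic roots of \eqref{eq:ode} are the numbers $\pm\sigma$ with $\sigma^2=\eta^2(\frac12+Y)$, where $Y$ solves
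\begin{equation}\label{eq:cubic}
\eta^2Y(\kappa-Y)(\tfrac32-Y)=Y^2+\tfrac34 .
\end{equation}
For $0<Y<\kappa$, these relations define $\eta>0$ and $\sigma>0$ as functions of $(\kappa,Y)$. With $Y=\kappa v$,
\[
\kappa\,\partial_Y\log(\eta\sigma)=-\frac1v+\frac1{1-v}+\kappa\,G(\kappa v),
\]
where $G$ is smooth near $0$. By the implicit function theorem, this expression vanishes along a smooth curve $v=v(\kappa)$ with $v(0)=\frac12$. Let $\eta_*(\kappa)$ be the value of $\eta$ on this curve. Then $\kappa\eta_*(\kappa)$ is smooth at $0$, with value $\sqrt2$. So $\eta_*$ is strictly decreasing for small $\kappa>0$, and $\kappa\sigma\to1$ along the curve.

Since $\partial_Y\log(\sigma/\eta)>0$, on the curve we have $\partial_Y\sigma>0>\partial_Y\eta$. As $\eta\to\infty$ when $Y\uparrow\kappa$, the cubic \eqref{eq:cubic} has a second root in $(\kappa v,\kappa)$. Its third root exceeds $\frac32$. Therefore, for a small $\kappa_1$, the arc $\{(\kappa,\eta_*(\kappa)):0<\kappa<\kappa_1\}$ has a neighborhood $\mathcal O$ in which the six characteristic roots are real and distinct, and the smallest positive one, $\sigma(\kappa,\eta)$, satisfies
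\begin{equation}\label{eq:anom}
\partial_\eta\sigma<0,\qquad\sigma>\frac1{2\kappa},\qquad\tfrac12\eta^2<\sigma^2<2\eta^2 .
\end{equation}

\emph{Second step} (the reference material). Start from $\kappa=e^{-1/|x_1|}\sin^2(1/x_1)$, which vanishes at $t_n=1/(n\pi)$. For $n\ge21$, choose $t_{n+1}<a_n<b_n<b_n'<t_n$ as follows.

First take $a_n$ so that $\kappa$ is strictly decreasing and less than $\kappa_1$ on $[a_n,t_n)$. Let $M_n\ge1$ bound the norm of the companion matrix of \eqref{eq:ode} for $\eta=\eta_*(\kappa(a_n))$ and all $\kappa\in[0,1]$. Since $1/\kappa$ is not integrable at $t_n$, we can take $b_n$ with
\begin{equation}\label{eq:bn}
\int_{a_n}^{b_n}\frac{dx_1}{2\kappa}\ge2(n+2)M_n .
\end{equation}
Then take $b_n'$ so that $(\kappa(x_1),\eta_*(\kappa(b_n)))\in\mathcal O$ on $[b_n,b_n']$.

Finally, add to $\kappa$ a smooth function with values in $[0,\frac12]$ and zero set $\{0\}\cup\bigcup_n[a_n,b_n']$. The above properties on $[a_n,b_n']$ are unaffected, and now $\kappa$ vanishes only at $0$.

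\emph{Third step} (gluing modes in one strip). Fix $n$, take a partition $a_n=s_0<\dots<s_N=b_n$, and put $\eta_j=\eta_*(\kappa(s_j))$. The $\eta_j$ increase. We take the partition so fine that $\kappa([s_j,s_{j+1}])\times[\eta_j,\eta_{j+1}]\subset\mathcal O$ for $j<N$. It does not depend on $\eps$. Put $s_{-1}=s_0$, $s_{N+1}=b_n'$, and $\sigma_j=\sigma(\kappa(x_1),\eta_j)$ on $I_j=[s_{j-1},s_{j+1}]$.

Choose primitives $\Theta_j$ of $\sigma_j$ such that $\Theta_0(s_0)=0$ and $\Theta_{j+1}=\Theta_j$ at the midpoint of $[s_j,s_{j+1}]$. By \eqref{eq:anom}, $\sigma_{j+1}<\sigma_j$ on this interval. Hence
\begin{equation}\label{eq:dom}
\begin{aligned}
\Theta_{j+1}-\Theta_j&\ge c&&\hbox{on the first quarter of }[s_j,s_{j+1}],\\
\Theta_j-\Theta_{j+1}&\ge c&&\hbox{on its last quarter}.
\end{aligned}
\end{equation}
The lower envelope of the $\Theta_j$ is continuous and has slope greater than $1/(2\kappa)$. So all $\Theta_j$ are nonnegative, and $\Theta_N\ge2(n+2)M_n$ on $[b_n,b_n']$ by \eqref{eq:bn}.

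We use Birkhoff's theorem \cite[Chapter 6]{CL55}. If a smooth real matrix $B(t)$ has real simple eigenvalues on a compact interval, and $\lambda(t)$ is one of them, then $\eps y'=By$ has real solutions $e^{\eps^{-1}\int\lambda}(v(t)+O(\eps))$ as $\eps\to0$. Here $v$ is a smooth nowhere vanishing eigenvector and the error is uniform. Thus \eqref{eq:ode} with $\eta=\eta_j$ has a real solution on $I_j$ with
\[
D^lu_j=e^{-\Theta_j/\eps}\big((-\sigma_j)^lc_j(x_1)+O(\eps)\big),\qquad0\le l\le5,\quad c_j>0 .
\]
Let $(f_j,w_j)$ be the corresponding mode. By \eqref{eq:ode}, each of its derivatives is $O(\eps^{-C}e^{-\Theta_j/\eps})$. Moreover
\[
\nabla\psi_j=-\eps^{-5}e^{-\Theta_j/\eps}\Big(\tilde c_j\big(\sigma_j\cos\tfrac{\eta_jx_2}\eps,\ \eta_j\sin\tfrac{\eta_jx_2}\eps\big)+O(\eps)\Big),
\]
where $\tilde c_j=c_j(2\sigma_j^2-\eta_j^2)(\sigma_j^2-2\eta_j^2)\ne0$ by \eqref{eq:anom}. Hence $|Q_j|\ge2e^{-\Theta_j/\eps}$ for small $\eps$. We extend $u_0$ to $x_1<s_0$ as a solution of \eqref{eq:ode}.

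Let $\chi_j(x_1)$ be a smooth cutoff that rises from $0$ to $1$ inside the first quarter of $[s_{j-1},s_j]$ and falls back to $0$ inside the last quarter of $[s_j,s_{j+1}]$, except that $\chi_0=1$ for $x_1\le s_0$. Put $f=\sum\chi_jf_j$ and $w=\sum\chi_jw_j$.

Wherever a cutoff varies in $[a_n,b_n]$, the defect comes from the mode that is exponentially smaller by \eqref{eq:dom}, and $Q$ is dominated by the other mode. So \eqref{eq:Xi} defines a smooth matrix $\Xi_n$, supported in $[a_n,b_n]\times\R$, each derivative of which is $O(e^{-c/\eps})$. With $A_n=2M_n/\eps$, for small $\eps$ we have:
\begin{enumerate}[(1)]
\item $f=w=0$ for $x_1\ge b_n'$, and $|\mathcal D-\Xi_nQ|\le e^{-(n+1)A_n}$ everywhere. Indeed only the fall of $\chi_N$ is left uncorrected.
\item $\|V\|_{L^2(B_1(\bar x))}\le C\eps^{-C}e^{M_n/\eps}\le\frac12e^{A_n}$, by Gronwall's lemma for $u_0$.
\item $\|V\|_{L^2(B_{1/16}(\bar x))}\ge2$. Indeed, for $a_n\le x_1\le a_n+\eps$ we have $\varphi_1=\eps^{-3}\eta_0\sin(\eta_0x_2/\eps)(D^2-2\eta_0^2)u_0$ and $|(D^2-2\eta_0^2)u_0|\ge c$.
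\end{enumerate}

\emph{Fourth step} (a single material). Choose $\eps=\eps_n\le1/n$ inductively, and denote the resulting fields by a superscript $n$. We take $\eps_n$ so small that (1)--(3) hold, $\|\Xi_n\|_{C^n}\le2^{-n}$, the matrix $K_0^{-1}+\Xi_n$ still gives a nondegenerate material on $[a_n,b_n]\times\R$, and
\[
|\Xi_nQ^k|\le2^{-n}e^{-(k+1)A_k}\qquad\hbox{for all }k<n .
\]
Then $K^{-1}=K_0^{-1}+\sum_n\Xi_n$ defines a smooth material that is degenerate exactly on $\{x_1=0\}$.

For $k<n$, the matrix $\Xi_k$ is supported where $Q^n=0$. So the defect $\mathcal D'=\varphi^n+\nabla w^n-K^{-1}Q^n$ satisfies $|\mathcal D'|\le2e^{-(n+1)A_n}$. The pair $(\varphi^n,w^n)$ solves \eqref{eq:weak} with right hand side $\int K\mathcal D'\cdot(\phi+\nabla v)$. Let $V'\in H^1_0(B_1(\bar x))$ solve the same problem. By the inequalities of Korn and Poincar\'e,
\[
\|V'\|_{H^1}\le C\eps_n^{-1}e^{-(n+1)A_n}\le e^{-nA_n}
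\]
for large $n$, with $C$ independent of $n$. Then $V_n=(\varphi^n,w^n)-V'$ is a solution for $h_n=\sqrt{12}\,\eps_n$. Since $b_n'<\frac1{64}$, it equals $-V'$ in $B_{1/64}(\bar x)$. The other two bounds follow from (2) and (3).
\end{proof}

\section{Appendix}\label{sec:appendix}

Here we prove Proposition \ref{prop:carl}. All constants are absolute. Write $x=r(\cos\alpha,\sin\alpha)$ with $r=e^{-t}$. Integrals and norms $\|\cdot\|$ refer to $dt\,d\alpha$, a prime denotes $d/dt$, and $D=(\partial_t,\partial_\alpha)$. Put
\[
\Phi=\tau(t+r/4),\qquad W=r^2\mathcal V,\qquad v=e^\Phi u=\varrho^{-\tau}u .
\]
For $r\le2$ we have $\tau/2\le\Phi'\le\tau$, $\Phi''=\Phi''''=\tau r/4$, $\partial_tW\le-W$ and $\mathcal V(0)/2\le\mathcal V\le2\mathcal V(0)$. Moreover $e^\Phi r^2(\Delta-\mathcal V)u=Pv$, where
\[
P=P_s+P_a,\qquad P_s=\partial_t^2+\partial_\alpha^2+\Phi'^2-W,\qquad P_a=-2\Phi'\partial_t-\Phi'' .
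\]

\emph{First step} (right hand side in $L^2$). Let $v\in H^2$ have compact support in $\{0<r<2\}$, and let $a=1+\tau r$. We claim that
\begin{equation}\label{eq:A1}
\int a\big(\tau^2v^2+|Dv|^2\big)\le C\|Pv\|^2 .
\end{equation}
Integration by parts gives
\[
2\int P_sv\,P_av=\int4\Phi''v_t^2+\big(4\Phi'^2\Phi''-\Phi''''-2\Phi'\partial_tW\big)v^2 .
\]
With $\omega(r)=\tau r+\mathcal V(0)r^2/\tau$, it follows that
\begin{equation}\label{eq:A2}
\|P_sv\|^2+\|P_av\|^2+c\tau^2\int\omega v^2\le\|Pv\|^2 .
\end{equation}

Where $\omega$ is small we use the spectral gap. The symbol of $P_0=(\partial_t-\tau)^2+\partial_\alpha^2$ is $(i\xi-\tau-|n|)(i\xi-\tau+|n|)$, with $\xi\in\R$ and $n\in\mathbb Z$. The second factor has modulus at least $\frac14$, so $\tau\|z\|+\|Dz\|\le C\|P_0z\|$. Define $r_0$ by $\omega(r_0)=\delta$, where $\delta<1$ is a small absolute constant. For $r\le r_0$ we have $\tau r\le\delta$ and $W\le2\tau\delta$, and hence $|(P-P_0)z|\le C\delta(\tau|z|+|Dz|)$. Therefore $\tau\|z\|\le C\|Pz\|$ for $z$ supported in $\{r\le r_0\}$.

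Take $z=\chi(t)v$, with $\chi=1$ for $r\le r_0/2$, $\chi=0$ for $r\ge r_0$, and $|\chi'|+|\chi''|\le C$. The commutator $[P,\chi]v$ is supported in $\{r_0/2\le r\le r_0\}$, where it is bounded by $C(\tau|v|+|v_t|)\le C(\tau|v|+|P_av|)$. Since $\omega\ge\delta/4$ for $r\ge r_0/2$, \eqref{eq:A2} yields $\tau\|v\|\le C\|Pv\|$. Together with \eqref{eq:A2}, this bounds $\tau^2\int av^2$.

Finally, multiply $P_sv$ by $-av$ and integrate. Since $W\ge0$ and $|a''|\le a\le3\tau$,
\[
\int a|Dv|^2\le\|P_sv\|^2+C\tau^2\int av^2 ,
\]
and \eqref{eq:A1} follows.

\emph{Second step} (right hand side in divergence form). We use the elliptic reduction of \cite{KT01}, \cite{KLW16}. Put $\mathcal R=\tau^{-1}\wn{r^2f}_\tau+\wn{rF}_\tau$. In polar coordinates the equation becomes
\[
Pv=g_0+\partial_tg_1+\partial_\alpha g_2,\qquad\tau^{-1}\|g_0\|+\|g_1\|+\|g_2\|\le C\mathcal R .
\]
On $H^1_0(\{r<2\})$ we have $\int z(2\tau^2-P)z\ge\|Dz\|^2+\tau^2\|z\|^2$, again because $W\ge0$. By the Lax-Milgram theorem there is $z$ in this space with
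\[
(P-2\tau^2)z=Pv,\qquad\|Dz\|+\tau\|z\|\le C\mathcal R .
\]
Let $\chi(t)$ have compact support in $\{0<r<2\}$, equal $1$ near the supports of $u,f,F$, and satisfy $|\chi|+|\chi'|+|\chi''|\le C$. Then
\[
P(v-\chi z)=-2\tau^2\chi z-[P,\chi]z
\]
has norm at most $C\tau\mathcal R$. So $v-\chi z\in H^2$, and \eqref{eq:A1} applies to it. Since $a\le3\tau$, the contribution of $\chi z$ to the left hand side of \eqref{eq:A1} is at most $C\tau\mathcal R^2$. We conclude that
\[
\int a\big(\tau^2v^2+|Dv|^2\big)\le C\tau^2\mathcal R^2 .
\]
As $\varrho^{-\tau}r|\nabla u|\le|Dv|+\tau|v|$, Proposition \ref{prop:carl} follows. \qed

\begin{thebibliography}{LNUW11}

\bibitem[Al80]{Al80} S. Alinhac, Non-unicit\'e pour des op\'erateurs diff\'erentiels \`a caract\'eristiques complexes simples, Ann. Sci. \'Ecole Norm. Sup. 13 (1980) 385--393.

\bibitem[BF86]{BF86} F. Brezzi, M. Fortin, Numerical approximation of Mindlin-Reissner plates, Math. Comp. 47 (1986) 151--158.

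\bibitem[CL55]{CL55} E.A. Coddington, N. Levinson, \textit{Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem[H63]{H63} L. H\"ormander, \textit{Linear Partial Differential Operators}, Springer, Berlin, 1963.

\bibitem[KLW16]{KLW16} H. Koch, C.L. Lin, J.N. Wang, Doubling inequalities for the Lam\'e system with rough coefficients, Proc. Amer. Math. Soc. 144 (2016) 5309--5318.

\bibitem[KT01]{KT01} H. Koch, D. Tataru, Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients, Comm. Pure Appl. Math. 54 (2001) 339--360.

\bibitem[KNS17]{KNS} R. Kuan, G. Nakamura, S. Sasayama, Strong unique continuation for two-dimensional anisotropic elliptic systems, arXiv:1709.10228.

\bibitem[LNUW11]{LNUW11} C.L. Lin, G. Nakamura, G. Uhlmann, J.N. Wang, Quantitative strong unique continuation for the Lam\'e system with less regular coefficients, Methods Appl. Anal. 18 (2011) 85--92.

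\bibitem[LNW10]{LNW10} C.L. Lin, G. Nakamura, J.N. Wang, Optimal three-ball inequalities and quantitative uniqueness for the Lam\'e system with Lipschitz coefficients, Duke Math. J. 155 (2010) 189--204.

\bibitem[MR20]{MR20} A. Morassi, E. Rosset, Estimating the area of extreme inclusions in Reissner-Mindlin plates, arXiv:2001.09781.

\bibitem[MRV11]{MRV11} A. Morassi, E. Rosset, S. Vessella, Sharp three sphere inequality for perturbations of a product of two second order elliptic operators and stability for the Cauchy problem for the anisotropic plate equation, J. Funct. Anal. 261 (2011) 1494--1541.

\bibitem[MRV17]{MRV17} A. Morassi, E. Rosset, S. Vessella, A generalized Korn inequality and strong unique continuation for the Reissner-Mindlin plate system, J. Differential Equations 263 (2017) 811--840, arXiv:1610.01428.

\bibitem[MRV18]{MRV18} A. Morassi, E. Rosset, S. Vessella, Size estimates for fat inclusions in an isotropic Reissner-Mindlin plate, Inverse Problems 34 (2018) 025001, arXiv:1707.06630.

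\bibitem[NW06]{NW06} G. Nakamura, J.N. Wang, Unique continuation for the two-dimensional anisotropic elasticity system and its applications to inverse problems, Trans. Amer. Math. Soc. 358 (2006) 2837--2853.

\bibitem[P61]{P61} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, Comm. Pure Appl. Math. 14 (1961) 599--617.

\bibitem[S97]{S97} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997) 391--407.

\end{thebibliography}

\end{document}
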